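# A kernelization dichotomy for $H$-free edge deletion when $H$ has at least six vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-free edge-deletion problem asks whether at most $k$ edges can be removed from a given graph so that no induced copy of $H$ is left. Marx and Sandeep conjectured that, if $H$ has at least five vertices, a polynomial kernel exists only when $H$ is complete or has at most one edge. Bel Houari-Durand, Eiben and Wahlström found a counterexample on five vertices. We prove that there is no larger counterexample, unless $NP\subseteq coNP/poly$. This classifies the edge-deletion and edge-completion problems for every graph $H$ with at least six vertices. All the hard cases are in fact WK[1]-complete, so they are not expected to have polynomial Turing kernels either. The proof uses no computer search.

## 1 Introduction

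In an edge modification problem, one has to bring a graph into a prescribed class by changing few adjacencies. The most basic classes are those defined by a single forbidden induced subgraph $H$, such as cluster graphs ($H=P_3$) and cographs ($H=P_4$). Each fixed $H$ gives the following problem.

**$H$-free edge-deletion**
**Input:** An undirected graph $G=(V,E)$.
**Parameter:** An integer $k\geqslant 0$.
**Question:** Can at most $k$ edges be removed from $G$ so that no induced subgraph is isomorphic to $H$?

In *$H$-free edge-completion*, edges are added instead. By complementation, this is the deletion problem for $\overline H$.

Cai [4] showed that all these problems are fixed parameter tractable. The main question since then has been which of them have polynomial kernels. Kratsch and Wahlström [14] gave the first negative example. Guillemot, Paul and Perez [12] obtained a cubic vertex kernel for $P_4$ and lower bounds for long paths and cycles. Cai and Cai [5] settled all paths, cycles and 3-connected graphs, and Y. Cai [6] proved a lower bound for stars with at least eleven vertices. Polynomial kernels exist for the diamond [8] and the paw [7, 10]. They also exist for two simple infinite families. If $H$ is complete, the sunflower lemma applies, and if $H$ has at most one edge, the problem is solvable in polynomial time.

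Marx and Sandeep [15] conjectured that these two families contain all the positive cases with at least five vertices. Using a computer search over the graphs with at most eleven vertices, they reduced the conjecture to nineteen graphs. Bel Houari-Durand, Eiben and Wahlström [2] then found a polynomial kernel for one of the nineteen, a five-vertex graph called the prison. This left open whether there are infinitely many counterexamples. We prove that the conjectured classification holds from six vertices on.

**Theorem 1.1.** *Let $H$ be a graph with at least six vertices. If $H$ is complete or has at most one edge, then $H$-free edge-deletion has a polynomial kernel. Otherwise it is WK[1]-complete, and so has no polynomial kernel unless $NP\subseteq coNP/poly$.*

By [2], six cannot be replaced with five. The proof also covers most five-vertex graphs, including $K_{1,4}$, $K_4+K_1$, the fork and the bull (Theorem 2.2).

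Several ingredients come from earlier work. Propagating modifications through a tree of gadgets goes back to [14, 12, 5]. Protecting pairs by twins appears in [12], and protecting them by attached copies of $H$ in [5]. Our two reduction rules are variants of reductions from [1] and [15]. Section 4.3 develops the idea, used in [2], of a dense set that is forced to grow. Kernel lower bounds for 3-connected graphs, paths and cycles [5], for prison-free completion [2], and for a number of other graphs [15] were already known. We prove the cases we need again, in order to obtain WK[1]-hardness.

**Outline of the paper.** Section 2 fixes the terminology and states the precise result. Section 3 gives two rules that shrink the forbidden graph, and a general way of encoding Boolean circuits in the neighbourhood of one vertex. Section 4 proves lower bounds for several families of graphs. Section 5 shows that a smallest counterexample would belong to one of these families.

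## 2 Preliminaries

### 2.1 Notations

Graphs are finite and simple, and $|F|$ is the number of vertices of $F$. A *copy* of a graph is always induced. We write $F+F'$ for the disjoint union and $F\vee F'$ for the join. The minimum degree of $F$ is $\delta(F)$. The sets of vertices of minimum and maximum degree are $L(F)$ and $U(F)$.

Two sets are *complete* (*anticomplete*) to each other if all (none) of the edges between them are present. A vertex is *universal* if it is adjacent to all the others. *True twins* have the same closed neighbourhood, and *false twins* the same open neighbourhood. A *clique cutset* is a clique, possibly empty, whose removal leaves a disconnected graph. An *ear* on an edge $ab$ is a vertex with neighbourhood $\{a,b\}$.

The *claw* is $K_{1,3}$ and the *paw* is $K_1\vee(K_2+K_1)$. The *book* is $K_2\vee 3K_1$. The *diamond* is $K_2\vee 2K_1$, and its two non-adjacent vertices are its *tips*. The *fork* is a claw with one edge subdivided. Its complement, the *kite*, is a diamond with a pendant vertex at a tip. The *bull* is a triangle with a pendant vertex at two of its vertices. The *sun* is a triangle with an ear on each edge.

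### 2.2 Fixed parameter complexity and kernelization

A *polynomial kernel* is a polynomial time algorithm that replaces an instance by an equivalent one of size polynomial in the parameter. All our reductions run in polynomial time and increase the parameter at most polynomially. The class WK[1] of Hermelin et al. [13] is closed under such reductions.

**Theorem 2.1** ([13, 9]). *The following problems are WK[1]-complete:*

- *Set Cover, parameterized by the size of the universe;*
- *deciding whether an $n$-vertex graph has a clique of size $\kappa$, parameterized by $\kappa\log n$;*
- *Min Ones $d$-SAT for $d\geqslant3$, parameterized by the number of ones.*

*No WK[1]-hard problem has a polynomial kernel unless $NP\subseteq coNP/poly$.*

It is conjectured in [13] that WK[1]-hard problems have no polynomial Turing kernels. As noted there, our problems reduce to Min Ones $d$-SAT, with one variable for each pair of vertices. Hence they belong to WK[1].

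We call $F$ *deletion-hard* (*completion-hard*) if $F$-free edge-deletion (edge-completion) is WK[1]-hard. We call it *hard* if it is both. Thus $F$ is deletion-hard if and only if $\overline F$ is completion-hard. A vertex is *untouched* by a solution if it lies in no modified pair. A solution touches at most $2k$ vertices.

### 2.3 Split graphs and the exceptional class

A graph is *split* if its vertices can be partitioned into a clique $K$ and an independent set $I$. Equivalently, it has no copy of $2K_2$, $C_4$ or $C_5$ [11]. The partition can be chosen so that $K$ is a maximal clique, or so that $I$ is a maximal independent set.

Let $\mathcal X$ consist of the following eight graphs on five vertices:

- the *prison* $K_2\vee(K_2+K_1)$, the *dart* $K_1\vee(P_3+K_1)$ and the *gem* $K_1\vee P_4$;
- the *cricket* $K_1\vee(K_2+2K_1)$ and the graph $K_1\vee(K_3+K_1)$;
- the kite, $\text{claw}+K_1$ and $\text{diamond}+K_1$.

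Let $\mathcal E$ consist of the complete graphs, the graphs with at most one edge, the split graphs with at most four vertices, and the graphs in $\mathcal X$. Every graph of $\mathcal E$ is split, and $\mathcal E$ is closed under induced subgraphs. Theorem 1.1 follows from the next statement.

**Theorem 2.2.** *Every graph $H\notin\mathcal E$ is deletion-hard.*

## 3 General reductions

### 3.1 Degree based reduction rules

The following rules act on the forbidden graph $F$.

**Rule 1.** *Remove the vertices of all the largest connected components of $F[L(F)]$.*

**Rule 2.** *Suppose that $L(F)$ is independent, and that no set of at least two true twins has at most $\delta(F)$ neighbours outside it. Remove one vertex from each class of false twins in $L(F)$, including the classes of size one.*

**Lemma 3.1.** *Let $F'$ be obtained from $F$ by Rule 1 or Rule 2. If $F'$ is deletion-hard (completion-hard), then so is $F$.*

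*Proof.* Let $(G,k)$ be an instance for $F'$ and let $\delta=\delta(F)$. We add vertices to $G$ and keep $k$. For Rule 1, for every injection of $V(F')$ into $V(G)$, add $2k+1$ copies of $F-V(F')$, attached to the image as in $F$. For Rule 2, for every set of $\delta$ vertices of $G$, add a clique of size $2k+1$ complete to it.

After at most $k$ modifications, any copy of $F'$ on $V(G)$ extends to a copy of $F$ through untouched new vertices. So a solution of the new instance restricts to a solution of $(G,k)$.

Conversely, apply a solution of $(G,k)$ to the new graph and suppose that a copy of $F$ remains.

For Rule 1, each new vertex has degree $\delta$. If it belongs to the copy, so do all its neighbours. The new vertices of the copy therefore form connected sets of minimum degree vertices, each of the largest possible size. All of them are removed by Rule 1.

For Rule 2, the hypothesis implies that the copy has at most one vertex in each new clique. These vertices have degree $\delta$ in the copy and have distinct neighbourhoods.

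In both cases, the rest of the copy lies in $V(G)$ and contains $F'$, a contradiction. $\square$

We also need weights. If vertices have positive integer weights, modifying a pair *costs* the product of the weights of its ends. An induced subgraph $W$ of $F$ is a *witness* if it has no true twins, or it has no false twins, or $W=F$ is 3-connected and not complete.

**Lemma 3.2.** *Let $W$ be a witness of $F$, and fix either deletion or completion. Given a graph $G$ with weights in unary, one can compute in polynomial time a graph $G'$ such that, for every $k$:*

1. *if $G$ can be made $W$-free at cost at most $k$, then $(G',k)$ is a positive instance for $F$;*
2. *if $(G',k)$ is a positive instance for $F$, then $G$ can be made $F$-free at cost at most $k$.*

*Proof.* If $W$ has no true (false) twins, replace each vertex by a class of true (false) twins whose size is its weight. This operation preserves $W$-freeness, which gives (1). For (2), choose a uniformly random vertex in each class. The solution induces a modification that makes $G$ $F$-free, and its expected cost is at most $k$.

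Now let $F$ be 3-connected. Let $F_e$ be $F$ with one edge $e$ added (for deletion) or removed (for completion). On each modifiable pair of cost $\gamma$, glue $\gamma-1$ copies of $F_e$ along $e$. Modifying the pair forces a further modification in each of them, which gives (2). One such modification in each is enough. Indeed, a copy of $F$ lies either in $V(G)$ or in one glued graph, and each glued graph then has the wrong number of edges. $\square$

### 3.2 Labelled trees and circuits

Consider an instance of Clique with $\kappa\geqslant2$. After adding isolated vertices, its vertex set is $\{0,1\}^m$ with $m\geqslant 1$. A *label* is a triple $(i,j,\beta)$, meaning that bit $j$ of the $i$-th clique vertex is $\beta$. The labels form $b=\kappa m$ *couples* $\{(i,j,0),(i,j,1)\}$.

We build a tree $T$ from the following *branches*, which share only the root $\rho$. Every node other than $\rho$ has a label.

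- For each couple, take a path of two nodes below $\rho$, carrying the two labels of the couple. Its leaf is *marked*.
- For each $i<i'$, take a complete binary tree of depth $2m$ that reads the bits of the $i$-th vertex and then those of the $i'$-th vertex. A leaf is marked if the two vertices it spells are equal or non-adjacent.

The labels on a path from $\rho$ are distinct. Suppose that some labels are *killed*, the others being *alive*. A node *survives* if all the labels on the path from $\rho$ to it are alive. If no marked leaf survives, then each couple contains a killed label. This gives the following observation.

**Observation 3.3.** *A clique of size $\kappa$ exists if and only if one can kill at most $b$ labels so that no marked leaf survives. In that case exactly one label of each couple is killed, and the survivors form a path in each branch.*

A *circuit* is an acyclic network whose nodes are inputs, constants and gates $s=s'\wedge s''$. The arguments $s'$ and $s''$ *feed* $s$, and $\{s,s',s''\}$ is the *triple* of $s$. Each constant is true and feeds one gate. If $s''$ is a constant, then $s$ is a *copy gate*. Some gates, which feed nothing, are *outputs*. Given $b$, an evaluation is *valid* if at most $b$ inputs are false and every output is false.

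**Lemma 3.4.** *Fix $g\geqslant 10$. From an instance of Set Cover (type D) or Clique (type C), one can compute in polynomial time a circuit and integers $b,p$, polynomial in the parameter, with the following properties.*

1. *The instance is positive if and only if there is a valid evaluation.*
2. *The incidence graph of nodes and triples has girth at least $g$. The nodes are 3-coloured so that each triple has all three colours.*
3. *The triples containing each node are partitioned into at most $p$ "bundles". A positive instance has a valid evaluation, called "good", in which each bundle contains at most one triple of a true gate. In this evaluation at most $p$ nodes are false (type D), or at most $p$ inputs and gates are true (type C).*
4. *In any evaluation of a circuit of type D, a node feeding a true gate feeds only true gates, and a true gate feeding a false gate is a copy gate.*

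*Proof.* For type D, let the universe have $N$ elements and let $b\leqslant N$ be the budget. We may assume that the sets are distinct, non-empty, and together cover the universe. They are the inputs. For each element, compute the conjunction of the sets containing it by a binary tree of depth at most $N$. Insert a chain of $g$ copy gates on every wire and above the root, and let the last gate be an output. Valid evaluations correspond to covers of size at most $b$. Each false input makes $O(N^2)$ nodes false. The bundles are singletons, and (4) follows from the construction.

For type C, the inputs are the labels. Each node $s\neq\rho$ of $T$ becomes a gate. One argument is its label. The other is the end of a chain of $g$ copy gates starting at the parent of $s$, or at a new constant if the parent is $\rho$. Marked leaves are outputs. The gate $s$ is true exactly when $s$ survives the killing of the false inputs. Bundle the triples of an input according to their branch, and use singletons elsewhere. Observation 3.3 gives (1) and (3).

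In both types, every cycle of the incidence graph runs along a whole chain of copy gates. Colour the nodes in topological order, giving each constant the colour missing from its triple. A copy gate has two available colours, so the two arguments of every other gate can be coloured differently. $\square$

### 3.3 Encoding a circuit in one neighbourhood

Let $W$ be a witness of $F$. A *model* of a circuit consists of a graph $G$, a vertex $r$, and a set $V_s$ of non-neighbours of $r$ for each node $s$. These sets are disjoint and satisfy $1\leqslant|V_s|\leqslant|F|$. The remaining vertices are *auxiliary*. We require three properties.

**(M1)** For every gate $s=s'\wedge s''$ and all $v'\in V_{s'}$, $v''\in V_{s''}$, adding $rv'$ and $rv''$ creates a copy of $F$ made of $r$, $v'$, $v''$, $V_s$ and auxiliary vertices.

**(M2)** In type D, $|V_s|=1$ for each input $s$. In type C, each input $s$ has a copy $F_s$ of $F$ in $G$, made of $r$, $V_s$ and auxiliary vertices. This copy has a specified non-edge $u_sw_s$, its *switch*. Call an auxiliary vertex of $F_s$ *private* if it lies in no other copy named in (M1) or (M2). The vertex $w_s$ must be private, and one of the following must hold:

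- $u_s=r$;
- $w_s\in N(r)$, and $u_s$ is either in $V_s$ or a private neighbour of $r$.

**(M3)** For every evaluation $\sigma$, the graph $G_\sigma$ is $W$-free. Here $G_\sigma$ is obtained by joining $r$ to $V_s$ for every true node $s$ and, in type C, adding the switch of every false input.

**Proposition 3.5.** *If, for some fixed $g$, models of the circuits of type D (type C) can be built in polynomial time, then $F$ is deletion-hard (completion-hard).*

*Proof.* Put
$$q=p|F|+1,\qquad M=(b+1)q,\qquad \Omega=Mq,\qquad k=M^2-1=(b+1)\Omega-1.$$
Give weight $1$ to $r$. The vertices of non-output gates get weight $M$. Those of inputs get weight $\Omega$ in type D and $M$ in type C. If $u_s=r$, give $w_s$ weight $\Omega$. Otherwise give $u_s$ weight $M$ and $w_s$ weight $q$. All remaining vertices get weight $M^2$.

For deletion, start with $r$ joined to $V_s$ for every node $s$ other than the outputs. For completion, start with $r$ joined to $V_s$ for the constants only. If $\sigma$ is good, then $G_\sigma$ is reached at cost at most $bΩ+Mp|F|\leqslant k$.

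Conversely, consider a modification of cost at most $k$ that leaves no copy of $F$. For deletion, declare an input false if its edge to $r$ is deleted. For completion, declare $s$ false if some pair of $F_s$, not joining $r$ to $V_s$, is added. Such a pair must contain $w_s$, and it costs at least $\Omega$. In both cases at most $b$ inputs are false.

For every true input or constant $s$, the vertex $r$ has a neighbour in $V_s$. In a copy given by (M1), only pairs between $r$ and the node sets are affordable. By induction, $r$ has a neighbour in $V_s$ for every true gate $s$. Hence all outputs are false. Lemmas 3.2 and 3.4 complete the proof. $\square$

Most of our models have the same form. Choose in $F$ a vertex $r$, two neighbours $y,z$ of $r$, and a non-empty clique $X$ of non-neighbours of $r$. Usually $X$ is a single vertex $x$.

The *standard model* has one *gadget* for each gate $s=s'\wedge s''$. It is a copy of $F-r$ in which $X$ is $V_s$, and in which the cliques $V_{s'}$ and $V_{s''}$ are substituted for $y$ and $z$. In type C, each input $s$ also has a gadget, with $X=V_s$ and with $y,z$ auxiliary. A node without a gadget is a single vertex. Each auxiliary vertex belongs to one gadget, and is adjacent to $r$ if it is so in $F$. There are no other edges. We take $g=10|F|$, and (M1) holds.

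**Observation 3.6.** *In the standard model, let $Y$ be a set of at most $|F|$ vertices inducing a connected subgraph of $G_\sigma-r$.*

1. *If $Y$ lies in no gadget, then $Y\setminus V_s$ is disconnected for some node $s$.*
2. *If $Y$ is not contained in the gadget $\Gamma$ and $Y\cap\Gamma$ is not a clique, then $Y\setminus V_s$ is disconnected for some node $s$ of $\Gamma$.*

Indeed, by the girth condition, the gadgets meeting $Y$ are glued along the cliques $V_s$ in the pattern of a tree.

## 4 Kernel lower bounds

### 4.1 Lower bounds from glued gadgets

**Lemma 4.1.**

1. *A 3-connected graph is deletion-hard if it has a non-edge, and completion-hard if it has two.*
2. *The graph $K_2\vee(K_3+K_1)$ is hard.*
3. *The graph $C_5$ is deletion-hard.*

*Proof.* In each case we use the standard model with $W=F$.

(1) For deletion, choose $r,x,y,z$ arbitrarily. For completion, if two non-edges share a vertex, call them $rx$ and $rw$ and use $rw$ as the switch. Otherwise let $rx$ be one non-edge and let the switch be another; both its ends are adjacent to $r$. By Observation 3.6, a copy of $F$ consists of $r$ and a whole gadget. But these vertices span one edge more, or one or two edges fewer, than $F$.

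(2) The graph is a $K_5$ with an ear $r$ on an edge $yz$. Let $x,w$ be two other vertices, and let $rw$ be the switch. A copy of $F$ cannot lie in $G_\sigma-r$, since $F$ is 2-connected. The vertex $r$ has zero, one or three neighbours in each gadget. So it is neither in a $K_5$ nor an ear of one.

(3) The gadget is a path $yxaz$. A $C_5$ must consist of $r$ and a path of length three whose ends, and only they, are true nodes. The middle edge contains a false node, so the gate $x$ of its gadget is false. This edge is not $az$, since $a$ would have no true neighbour. So it contains $x$, whose only possible true neighbour is $y$. The path is then $yxaz$ with $y$ and $z$ true, a contradiction. $\square$

Two copies $C,C'$ of $C_4$ are *separated* if, for some clique $Q$, the sets $C\setminus Q$ and $C'\setminus Q$ are disjoint and anticomplete.

**Lemma 4.2.** *If a vertex of degree two of $F$ lies on a $C_4$, and no two copies of $C_4$ in $F$ are separated, then $F$ is hard.*

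*Proof.* Let $ryxz$ be a $C_4$ in which $r$ has degree two in $F$. Let $C$ be the set of all vertices lying on a $C_4$. By hypothesis, $F[C]$ has no clique cutset. Let $A\supseteq C$ be maximal such that $F[A]$ has no clique cutset. For every component $D$ of $F-A$, the set $N(D)$ is a clique. Otherwise we could enlarge $A$ by an induced path through $D$ between two non-adjacent vertices.

Obtain $W_0$ from $F[C]$, and $W$ from $F[A]$, by keeping one vertex in each class of true twins. Neither graph has true twins or a clique cutset. Every vertex of $W_0$ lies on a $C_4$ of $W_0$, and $W$ contains a copy of $W_0$. The vertices $r,y,z$ have no true twins in $F[C]$ or in $F[A]$.

Let $X$ be the class of $x$ in $F[C]$. We use the standard model with witness $W$ and switch $yz$. A gadget is *switched* if its switch is present in $G_\sigma$.

**Claim.** *Every copy $Y$ of $W_0$ in $G_\sigma$ lies in $\Gamma\cup\{r\}$ for a switched gadget $\Gamma$.*

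*Proof.* We first show that $Y\setminus\{r\}$ lies in one gadget. If $r\notin Y$, this is Observation 3.6. Otherwise $Y$ contains a $C_4$ of the form $raca'$. If $c$ belongs to a false node, all its neighbours in $N(r)$ lie in the gadget of that node. If $c$ is auxiliary, it belongs to only one gadget. Thus $a$ and $a'$ lie in one gadget $\Gamma$, where they play the roles of $y$ and $z$. All the nodes $s$ of $\Gamma$ are then true, so each set $V_s\cup\{r\}$ is a clique. Observation 3.6(2) gives $Y\subseteq\Gamma\cup\{r\}$.

Suppose that $\Gamma$ is not switched. As $W_0$ has no true twins, we may regard $Y$ as a subset of a graph $F'$, obtained from $F$ either by joining $r$ to $X$ or by deleting one or both edges at $r$. Since $X$ is complete to $y$ and $z$, every $C_4$ of $F'$ is a $C_4$ of $F$. Hence $Y\subseteq C$. The twin classes of $F[C]$ still consist of true twins in $F'[C]$, so $Y$ has exactly one vertex in each. But then $F'[Y]$ and $W_0$ have different numbers of edges. $\diamond$

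Now suppose that $Y$ is a copy of $W$. It contains a copy of $W_0$; let $\Gamma$ be given by the claim. The clique $Q=X\cup\{y,z\}$ separates the rest of $\Gamma$ from the rest of $G_\sigma$. Since $Q\cup\{r\}$ contains no $C_4$, the set $Y$ meets $\Gamma\setminus Q$. Hence $Y$ lies in $\Gamma$, which is $F-r$ with the edge $yz$ added.

For the same reason, either $Y\subseteq A\setminus\{r\}$, or $Y\subseteq D\cup N(D)$ for a component $D$ of $F-A$. The first set has at most $|W|-1$ classes of true twins. The second contains at most one of $y,z$, so it induces the same graph as in $F$ and has no $C_4$. Both cases are impossible. $\square$

Let $F$ be a split graph with $\delta(F)=2$ and no universal vertex, and choose its clique $K$ maximal. The vertices of degree two are then ears on edges of $K$, and they lie in $I$. If $|K|=3$, every vertex of $I$ is an ear and every edge of $K$ carries one.

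**Lemma 4.3.** *Let $F$ be a split graph with $\delta(F)=2$ and no universal vertex. If two ears of $F$ have no false twin, then $F$ is hard.*

*Proof.* First let $|K|\geqslant4$. Let $r,x$ be the two ears, and write $N(r)=\{y,z\}$ with $y\notin N(x)$. We use the standard model with switch $xy$. The witness $W$ has one vertex from each class of false twins of $F$.

The neighbourhood of $r$ in $G_\sigma$ has no triangle. Every vertex of $W$ other than an ear lies in a $K_4$, so $r$ can only be an ear in a copy of $W$. The graph $W$ is 2-connected, and stays so when an ear is removed. Thus the copy lies in one gadget together with $r$.

These vertices induce $F$ with some pairs among $r,x,y,z$ changed. None of these four vertices has a false twin in $F$, so all the classes still consist of false twins. The copy therefore takes exactly one vertex from each class, and it has the wrong number of edges.

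Now let $K=\{x,y,z\}$, where $yz$ carries only the ear $r$, the edge $xz$ carries one ear, and $xy$ carries $j\geqslant1$ ears. The witness is the sun. We use a different model, in which the nodes form one clique. For each gate $s=s'\wedge s''$, put $j$ ears on $ss'$ and one on $ss''$. In type C, add to the clique two auxiliary neighbours $y_0,z_0$ of $r$. For each input $s$, put $j$ ears on $sy_0$ and one ear $w_s$ on $sz_0$, with switch $rw_s$.

Each vertex of the central triangle of a sun has a $P_4$ in its neighbourhood. In $G_\sigma$ this excludes $r$ and the ears. So the central triangle lies in the clique, and the outer vertices lie outside it. The pairs carrying ears form a triangle-free graph, so $r$ is an outer vertex. Hence some false node is linked to two neighbours of $r$ by ears that are not adjacent to $r$. This is impossible. A false node feeds only false gates, a false gate has a false argument, and the ear $w_s$ of a false input is adjacent to $r$. $\square$

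We need five more graphs. For a graph $N$, let $B(N)$ consist of a path $r'rax$ and a copy of $N$ complete to $\{r,a\}$. Thus $B(K_1)$ is the bull. Let $B^+$ be $B(2K_1)$ with an edge from $r'$ to one vertex of $N$. Let $B^*$ be a clique $\{r,y,z,a\}$ with an ear $x$ on $za$ and a pendant vertex $r'$ at $r$.

**Lemma 4.4.** *The graphs $B(2K_1)$, $B^+$, $B(K_2)$, $B(K_2+K_1)$ and $B^*$ are deletion-hard.*

*Proof.* The first two graphs have no true twins and the other three have no false twins, so we take $W=F$. We use the standard model. In the first four graphs, $y$ and $z$ are vertices of $N$, adjacent if possible. The only non-neighbours of $r$ in $G_\sigma$ are the false nodes.

For $B(2K_1)$ and $B^+$, the graph $G_\sigma-r$ is triangle-free. So $r$ lies in all the triangles of a copy of $F$. Consequently some vertex of $N(r)$ has two neighbours in $N(r)$ and a false neighbour. A neighbour of a false node is either a vertex $r'$, of degree one in $G_\sigma-r$, or the vertex $a$ of a false gate. Neither has two neighbours in $N(r)$.

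For the other three graphs, every $K_4$ of $G_\sigma$ consists of $r$ and a triangle in the gadget of a true gate. In $F$, the $K_4$ is dominating and no vertex is universal. So a copy of $F$ contains a false node $v$ with a neighbour in this triangle. By Lemma 3.4(4), that neighbour can only be $x$, and the gate is a copy gate.

For $B(K_2)$ and $B(K_2+K_1)$, the vertex $x$ is not in the triangle, and we are done. For $B^*$, the clique is $\{r,x,z,a\}$, the vertex $v$ is pendant at $x$, and $z$ is a constant. The ear must be adjacent to exactly two of $r,z,a$. But the only other neighbour of $z$ or $a$ is $y$, which is adjacent to all three. $\square$

### 4.2 Stars and books

**Lemma 4.5.** *Let $t\geqslant4$. Let $S$ be $K_{1,t}$, or $K_1\vee(K_2+(t-1)K_1)$, or $K_{1,t}$ with one edge subdivided. Then $S$ and $\overline S$ are hard.*

*Proof.* We build models for $F=\overline S$ with witness $K_t+K_1$, and describe their complements. Let $c$ be the centre of $S$. Let $R$ be obtained from $S$ by removing $c$ and three leaves adjacent to $c$. The neighbours of $c$ in $R$ have independence number $t-3$.

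Each node is a single vertex, and each of the three colour classes is a clique. Each gate is adjacent to its two arguments. For each colour, add a copy of $R$, and attach every vertex of that colour to it as $c$ is attached. In type C, each input $s$ gets two auxiliary neighbours, placed in the two other colour classes. The switch removes the edge from $s$ to one of them. In $\overline{G_\sigma}$, the neighbours of $r$ are exactly the false nodes. Properties (M1) and (M2) hold with $s$ as centre and $r$ as a leaf.

We check that $\overline{G_\sigma}$ has no $K_{1,t}$. The neighbourhood of $r$, or of a vertex in a copy of $R$, is covered by three cliques. So the centre is a coloured vertex $s$. Its own class and copy of $R$ supply at most $t-3$ leaves, and each other class at most one. Hence $r$ is a leaf, $s$ is false, and $s$ has two neighbours in the other classes that are not adjacent to $r$. But a false node has at most one such neighbour. $\square$

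The book has twins of both kinds, so we treat it without weights.

**Lemma 4.6.** *The book and $F^*=K_2\vee(K_2+2K_1)$ are hard.*

*Proof.* Since $F^*$ contains a book, it suffices to make positive instances book-free, and to find $F^*$ after any $k$ modifications of a negative instance.

For each input or gate $s$, take a clique $K_s$ consisting of an *anchor* and at least $p$ *ports*. There are exactly $p$ ports unless stated otherwise. Assign distinct ports to the bundles of $s$. A constant is a single anchor, which also represents it in its triple. For each gate, join the three vertices representing its triple into a triangle.

Call this graph $G_0$, and call these triangles and the cliques $K_s$ its *blocks*. By the girth condition, each edge lies in one block, which contains all the common neighbours of its ends. Add a vertex $r$ adjacent to all anchors. For each edge $uv$ of $G_0$, add a clique $Q_{uv}$ of size $2k+2$ complete to $u$ and $v$. Put $\Omega=p^2+b+2$ and $k=b\Omega+p^2$.

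Two untouched vertices of $Q_{uv}$ give the following property of any $F^*$-free solution that deletes no edge of $G_0$:

$(\dagger)$ if $r$ is adjacent to two vertices $u,v$ of a block, then it is complete to the block.

*Deletion.* Use a circuit of type D, and give each input $\Omega$ ports. Join $r$ to all ports except those of outputs. Add a clique $Q_{uv}$ also for each edge $uv$ between $r$ and an anchor. For every $Q_{uv}$, add a further clique of size $2k+2$ complete to $Q_{uv}$. Deleting $uv$ would now leave a copy of $F^*$, so these edges and the edges of $G_0$ are kept.

By $(\dagger)$, each input loses either none or all of the edges between its ports and $r$. At most $b$ inputs lose them, and we declare these false. By $(\dagger)$ and induction, $r$ is complete to $K_s$ for every true gate $s$. So the outputs are false. Conversely, given a good evaluation, delete the edges from $r$ to the ports of the false nodes.

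*Completion.* Use a circuit of type C, and give each output $k+1$ ports. No port is adjacent to $r$. Each input $s$ has two anchors $a,a'$, and $Q_{aa'}$ has size $\Omega$ instead of $2k+2$.

Declare $s$ false if at least $\Omega-1$ vertices of $Q_{aa'}$ get a new neighbour in $K_s\cup\{r\}$. Since $(b+1)(\Omega-1)>k$, at most $b$ inputs are false. For a true input, two remaining vertices of $Q_{aa'}$ force $r$ to be complete to $K_s$. By $(\dagger)$, the same holds for every true gate, so the outputs are false. Conversely, given a good evaluation, join $r$ to the ports of the true nodes, and to $Q_{aa'}$ for each false input.

In both cases the good evaluation uses at most $k$ modifications. The result has no book, because the common neighbours of the ends of any edge are covered by two cliques:

- For an edge $uv$ of $G_0$, take its block and $Q_{uv}$. If $r$ is a common neighbour, it is complete to one of them.
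- For an edge from $r$ to a port of $s$, take $K_s$ and the triangle of the true gate in the corresponding bundle, if there is one.
- For an edge from $r$ to an anchor, take the block of the anchor and the clique $Q_{uv}$ complete to both ends, if there is one.
- Every other edge has an end whose whole neighbourhood is covered by two cliques. $\square$

### 4.3 Completion by growing a dense set

**Lemma 4.7.** *The dart, $K_1\vee(\text{diamond}+K_1)$, the kite, the gem, $K_1\vee\text{fork}$, the bull and the prison are completion-hard.*

*Proof.* We reduce from Clique, using the tree $T$. Let $p$ be the number of survivors when one label of each couple is killed. Put
$$c=100(b+p)^2,\qquad \Omega=c+b+2,\qquad k=b\Omega+c.$$
Obtain $T^+$ by giving each marked leaf $k+1$ children, labelled like the parent of that leaf. Adjacent nodes still have different labels. If a marked leaf survives, then so do these children. To *guard* a vertex is to attach $2k+1$ pendant vertices to it, so that one of them stays untouched.

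Each construction below is checked in two directions.

- *Forward.* We kill labels as in Observation 3.3. We add edges within a set of at most $10(b+p)$ vertices, and at most $\Omega$ further edges for each killed label. This respects the budget.
- *Backward.* From a solution we choose at most $b$ labels to kill. We show that each survivor other than $\rho$ gets a new neighbour outside $T^+$. Then no marked leaf survives, and Observation 3.3 gives a clique.

The first three constructions have an independent set $S_\ell$ of size $\Omega$ for each label $\ell$. In the backward direction, we kill $\ell$ if at least $\Omega-1$ added edges meet $S_\ell$ and no other set $S_{\ell'}$. At most $b$ labels are killed, so at least two are alive.

If $\ell$ is alive, then $S_\ell$ contains two non-adjacent vertices with no new neighbour outside $\bigcup_{\ell'}S_{\ell'}$. To see this, identify all the vertices outside that union. The edges counted above then form a graph with $\Omega+1$ vertices and at most $\Omega-2$ edges, which has at least three components. We call the two vertices *free*.

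**The dart and $K_1\vee(\text{diamond}+K_1)$.** For $\mu=1$ and $\mu=2$ respectively, the graph consists of a clique of size $\mu+1$ (the *spine*), two non-adjacent vertices complete to it, and a pendant vertex on the spine.

Take $T^+$ and guard its nodes. For each label $\ell$, add a clique of size $\mu$, its *hub*, complete to the nodes labelled $\ell$. Add a set $X_\ell$ of size $\mu+1$ complete to the hub, and join $S_\ell$ to one vertex of $X_\ell$. Make $K_0=\{\rho\}\cup\bigcup_\ell X_\ell$ a clique.

*Backward.* Let $\ell$ be alive. The spine $X_\ell$ and a free vertex force its hub to be complete to $K_0$. They then force it to be complete to every other alive hub. Let $s$ be a survivor whose parent is complete to the alive hubs. Its parent and its hub form a spine with an untouched pendant vertex. So $s$ is complete to all the alive hubs as well.

*Forward.* Make $K_0$, the alive hubs and the survivors one clique. For each killed $\ell$, join $S_\ell$ to a second vertex of $X_\ell$. We must show that no neighbourhood contains $(K_\mu\vee2K_1)+K_1$. Universal vertices of the neighbourhood may be discarded for this purpose.

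The parent and the hub of a non-surviving node are not both in the new clique. It follows that what remains of each neighbourhood is a disjoint union of cliques, with one exception. The exception occurs for $\mu=2$, at the two neighbours of $S_\ell$ for a killed $\ell$. There we are left with isolated vertices and one vertex joined to two disjoint cliques. This graph has no diamond.

**The kite.** Take $T^+$ and a new neighbour $r$ of $\rho$. For each label $\ell$, add a hub $h_\ell$ adjacent to $r$ and to the nodes labelled $\ell$. Add a diamond whose tips $u_\ell,v_\ell$ are both adjacent to $\rho$ and $h_\ell$. Join $S_\ell$ to $v_\ell$. Guard all nodes and hubs.

*Backward.* A guarded vertex must be adjacent to every vertex with which it has two adjacent common neighbours. If $\ell$ is alive, a free vertex forces the edge $u_\ell v_\ell$, and hence the edge $\rho h_\ell$. Alive hubs then have the common neighbours $r$ and $\rho$, so they form a clique. By induction, using its parent and its hub, every survivor is complete to this clique.

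*Forward.* Make $r$, the survivors, and the hubs and diamonds of the alive labels one clique. For each killed $\ell$, join $S_\ell$ to $u_\ell$. Every vertex outside the clique has at most one neighbour in it. The only remaining diamonds are those of the killed labels. Their tips are false twins, so there is no kite.

**The gem and $K_1\vee\text{fork}$.** The second graph contains the first. We therefore exclude the gem in the forward direction, and only $K_1\vee\text{fork}$ in the backward direction.

Take $T^+$, a hub $h_\ell$ adjacent to the nodes labelled $\ell$ for each $\ell$, and one more hub $h_0$. Make the hubs a clique, and join them to a new independent set $I$ of size $2k+2$. For each $\ell$, add a triangle $g_\ell x_\ell y_\ell$ and the edge $g_\ell h_\ell$, and join $S_\ell$ to $g_\ell$ and $x_\ell$. Make $\rho$, $h_0$ and all the $x_\ell,y_\ell$ a clique.

*Backward.* Let $u,v$ be adjacent vertices, neither a hub nor in $I$, that are adjacent to a common hub $h$. Then they are adjacent to the same hubs. Otherwise $u$, $v$, a hub distinguishing them, and two untouched vertices of $I$ form a fork in $N(h)$.

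If $\ell$ is alive, then $g_\ell h_0$ is added. Otherwise $g_\ell,y_\ell,h_0$ and the two free vertices form a fork in $N(x_\ell)$. It follows that $x_\ell$, and then $\rho$, is adjacent to $h_\ell$. By induction, every survivor is adjacent to $h_0$ and to all the alive hubs.

*Forward.* Let $Y$ consist of $h_0$ and the alive hubs, and let $Y'$ be the set of killed hubs. Let $Z$ consist of the survivors, all the $x_\ell,y_\ell$, and the $g_\ell$ with $\ell$ alive. Make $Y\cup Z$ a clique, and join $S_\ell$ to $y_\ell$ for each killed $\ell$. Every neighbourhood is now $P_4$-free:

- A vertex of $I$ or $S_\ell$ sees a clique, and a non-surviving node sees an independent set.
- A killed hub sees isolated vertices and the join of $I$ with the other hubs.
- A hub $h\in Y$ sees isolated vertices and $(Y-h)\vee(Z+(I\vee Y'))$.
- For killed $\ell$, the vertex $g_\ell$ sees $h_\ell+(\{x_\ell,y_\ell\}\vee S_\ell)$.
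- Apart from universal vertices, a vertex of $Z$ sees the disjoint union of a clique and either an independent set or a star $g_\ell\vee S_\ell$.

**The bull.** Take $T^+$, a hub $h_\ell$ adjacent to the nodes labelled $\ell$ for each $\ell$, and a hub $h_0$ adjacent to $\rho$. Guard all hubs. For each $\ell$, add a vertex $g_\ell$ adjacent to $\rho$ and $h_\ell$. For each couple $\{\ell,\ell'\}$, add the edges $g_\ell g_{\ell'}$ and $h_\ell h_{\ell'}$.

*Backward.* Untouched pendant vertices give two facts:

- (i) Two adjacent hubs have no common neighbour.
- (ii) If a hub $h$ lies in a triangle $huv$, every other neighbour of $u$ is adjacent to $v$ or $h$.

Suppose that $\rho$ is adjacent to neither hub of a couple $\{\ell,\ell'\}$. By (i), $h_\ell$ is not adjacent to $g_{\ell'}$. If $h_0$ were adjacent to $g_\ell$, then (ii) would give the edge $h_0h_\ell$, contradicting (i). Similarly, $h_0$ is not adjacent to $g_{\ell'}$. The set $\{\rho,g_\ell,g_{\ell'},h_0,h_\ell\}$ is not a bull, so $h_0h_\ell$ is an edge. By symmetry so is $h_0h_{\ell'}$, contradicting (i).

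We can therefore keep alive, in each couple, one label whose hub is adjacent to $\rho$, and kill the other. By (i), the alive hubs are pairwise non-adjacent. By (ii) and induction, every survivor is complete to them.

*Forward.* Let $Z$ consist of the survivors and the $g_\ell$ with $\ell$ alive. Make $Z$ a clique complete to $N(Z)$. The set $N(Z)$ is independent, so contracting $Z$ gives a triangle-free graph. The bull has no true twins, so there is no bull.

**The prison.** We use the structure theorem of [2]. In a prison-free graph, let $P$ be a maximal set inducing a complete multipartite graph with at least four parts. Then every vertex outside $P$ has neighbours in at most one part. In particular, $P$ contains every common neighbour of the ends of one of its edges.

Take the nodes of $T^+$, without its edges, and extend $\rho$ by three new vertices to a clique $K_0$. For each couple $j=\{\ell,\ell'\}$, add an edge $c_\ell c_{\ell'}$ and a vertex $r_j$, all complete to $K_0$. For each $\ell\in j$, add an edge $h^1_\ell h^2_\ell$ complete to $c_\ell$ and $r_j$. For each node $s\neq\rho$, with label $\ell$, add an edge $s^1s^2$ complete to $s$ and its parent, and add the edges $s^1h^1_\ell$ and $s^2h^2_\ell$.

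*Backward.* Choose $P\supseteq K_0$ as above. It contains every $c_\ell$ and $r_j$. As $P$ has no $K_2+K_1$, each $r_j$ is adjacent to some $c_\ell$ with $\ell\in j$. Keep that label alive and kill the other. Then $h^1_\ell,h^2_\ell\in P$.

Suppose that $s$ has the alive label $\ell$ and that its parent is in $P$. The parent is adjacent to $h^1_\ell$ or $h^2_\ell$, so one of $s^1,s^2$ is in $P$. The other is then in $P$, and so is $s$. Thus every survivor lies in $P$, and every survivor other than $\rho$ gets at least three new neighbours in $K_0$.

*Forward.* Let $Z$ consist of $K_0$, all the $c_\ell$ and $r_j$, the $h^i_\ell$ with $\ell$ alive, and the survivors $s$ with their vertices $s^1,s^2$. Add all the edges within $Z$, except $r_jc_\ell$ for each killed $\ell\in j$. Then $Z$ is complete multipartite, and each other vertex has neighbours in at most one part. No vertex outside $Z$ lies in a $K_4$. Hence the $K_4$ of a prison, and then its ear, would lie in $Z$. This is impossible, since the prison contains $K_2+K_1$. $\square$

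## 5 The dichotomy

We now prove Theorem 2.2. Let $H\notin\mathcal E$ be a graph that is not deletion-hard, with as few vertices as possible. Throughout this section, $F$ is one of $H$ and $\overline H$. We call $F[Y]$ *easy* if $H[Y]\in\mathcal E$. We use the following facts.

- The graph $F$ is not hard. By Lemma 4.1, it is not 3-connected.
- By Lemma 3.1, applying Rule 1 or Rule 2 to $F$ gives an easy graph. Since $U(F)=L(\overline F)$, both $F-L(F)$ and $F-U(F)$ are easy.
- Easy graphs are split. An easy graph with at least six vertices has at most one edge or at most one non-edge.

### 5.1 Non-split graphs

**Lemma 5.1.** *At least one of $H$ and $\overline H$ has minimum degree at most two.*

*Proof.* Suppose not. Partition the vertices of $F$ into a set $Z$ of size at most two and two non-empty anticomplete sets $A,B$. Each vertex of $A$ or $B$ has a neighbour in its own set. Choose $Z',A',B'$ in the same way for $\overline F$.

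If $A$ or $B$ is contained in $Z'$, it equals $Z'$. Otherwise $(A\cup B)\setminus Z'$ is connected in $\overline F$. It then lies in one of $A',B'$, and the other equals $Z$. After complementing and renaming if necessary, we may thus assume that $A=Z'$.

The set $A$ consists of two adjacent vertices of degree three. The graph $F-A$ is the join of two non-complete graphs, so it contains a $C_4$, and the vertices of $Z$ have degree at least four in $F$. Hence $A$ is a component of $F[L(F)]$. It is the only component with an edge, since $F-U(F)$ has no $2K_2$. Rule 1 gives $F-A$, which is not split, a contradiction. $\square$

**Lemma 5.2.** *The graph $H$ is split.*

*Proof.* Suppose not. First assume that $H$ has no $C_4$ and no $2K_2$. By [3], it consists of a $C_5$, a clique complete to it, and an independent set anticomplete to it. The vertices of the $C_5$ have equal degrees, and they meet both $L(H)$ and $U(H)$. So $H$ is regular, and comparing degrees gives $H=C_5$. This contradicts Lemma 4.1.

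We may therefore choose $F$ with a $C_4$. If $\delta(F)\geqslant3$, then $F$ has a $2K_2$, because it is not 3-connected. In that case we replace $F$ by $\overline F$. By Lemma 5.1, we now have $\delta(F)\leqslant2$. Write $L=L(F)$. Every $C_4$ meets $L$, so $\delta(F)=2$.

By Lemma 4.2, two copies $C,C'$ of $C_4$ are separated by a clique $Q$. Both $C\setminus Q$ and $C'\setminus Q$ contain an edge, so one of them contains a vertex of $U(F)$. This vertex has one non-neighbour on its own cycle and two more on the other. Thus $\delta(\overline F)\geqslant3$.

As $\overline F$ is not 3-connected, $V(F)$ has a partition $Z,A,B$ with $|Z|\leqslant2$, where $A$ and $B$ are non-empty and complete to each other. Neither $A$ nor $B$ is a clique. Since $F-L$ has no $C_4$, we may assume that $M=A\setminus L$ is a clique. So $A\cap L\neq\emptyset$. It follows that $B$ is a non-edge $\{y,z\}$, and that every vertex of $A\cap L$ has neighbourhood $B$. Both $y$ and $z$ have at least three non-neighbours, so $Z=\{w,w'\}$ is anticomplete to $B$. Hence $N(Z)\subseteq M$.

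Every $C_4$ avoiding $Z$ contains $y$ and $z$, so no two such cycles are separated. Some $C_4$ therefore meets $Z$. It has the form $ww'm'm$ with $m,m'\in M$, and we may assume that $w\in L$.

If $w'\in L$, then Rule 1 removes exactly $Z$, and $F-Z$ contains a $C_4$. If $w'\notin L$, then $w'$ has another neighbour $m''\in M$, and $F-L$ contains the six vertices $y,z,m,m',m'',w'$. These span at least two edges and two non-edges. In both cases the resulting graph is not easy, a contradiction. $\square$

### 5.2 Split graphs

From now on, $L$ and $U$ stand for $L(H)$ and $U(H)$.

**Lemma 5.3.** *The graph $H$ has no universal vertex and no isolated vertex.*

*Proof.* Suppose that $H=K_s\vee J$, where $s\geqslant1$ and $J$ has no universal vertex. Then $J=H-U\in\mathcal E$. Since $H$ is not 3-connected, $s\leqslant2$, and $s=1$ if $J$ is connected. The table lists all the cases with $H\notin\mathcal E$. An entry naming a rule means that the rule gives a graph which is not easy.

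| $J$ | $s$ | Contradiction |
|---|---|---|
| $tK_1$ with $t\geqslant4$, or $K_2+tK_1$ with $t\geqslant3$ | 1 | Lemma 4.5 |
| $3K_1$ or $K_2+2K_1$ | 2 | Lemma 4.6 |
| $tK_1$ with $t\geqslant4$ | 2 | Rule 2 on $H$ |
| $K_2+tK_1$ with $t\geqslant3$ | 2 | Rule 2 on $\overline H$ |
| $K_3+K_1$ | 2 | Lemma 4.1 |
| $P_3+K_1$ | 2 | $H-L=K_5-e$ |
| kite | 1 | $H-L=K_5-e$ |
| $\text{claw}+K_1$ or $\text{diamond}+K_1$ | 1, 2 | $H-L$ contains a book or $K_5-e$ |

Now suppose that $H=J+sK_1$, where $s\geqslant1$ and $J$ has no isolated vertex. Then $J=H-L$ is a connected graph of $\mathcal E$ with at least two edges. Since $\overline H$ is not 3-connected, $s\leqslant2$. If $s=2$ and $J$ is not complete, Rule 2 gives $J+K_1\in\mathcal E$. The remaining cases are as follows.

| $J$ | $s$ | Contradiction |
|---|---|---|
| $K_t$ with $t\geqslant4$ | 1 | Lemma 4.5 |
| $P_4$, paw, kite or cricket | 1 | Lemma 4.7 for $\overline H$ |
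| prison | 1 | Rule 2 on $\overline H$, which turns $H$ into $\text{paw}+K_1$ |
| dart, gem or $K_1\vee(K_3+K_1)$ | 1 | $H-U$ is $P_3+2K_1$, $P_4+K_1$ or $K_3+2K_1$ |
| $K_t$ with $t\geqslant4$ | 2 | Rule 2 on $\overline H$ |
| $K_3$ or diamond | 2 | Lemma 4.6 for $\overline H$ |
| claw | 2 | Lemma 4.1 for $\overline H$ |
| $P_3$ | 2 | Lemma 4.7 for $\overline H$ |

This covers all the possibilities. $\square$

**Lemma 5.4.** *We have $\delta(H)=\delta(\overline H)=1$.*

*Proof.* A split graph of minimum degree at least three is 3-connected. By Lemma 5.3, it remains to exclude $\delta(F)=2$. Suppose that this holds, and choose a split partition $(K,I)$ of $F$ with $K$ maximal.

If $|K|=3$, the ears form three classes of false twins. If $|K|\geqslant4$, they form at least two classes. Indeed, suppose that all ears are on one edge $yz$. Then $y$ and $z$ both have non-neighbours in $I\setminus L(F)$. So $F-L(F)$ is 3-connected with two non-edges, and $F$ is hard by Lemmas 4.1 and 3.1.

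Next, Rule 2 applies to $F$. Suppose that a set $D$ of at least two true twins has at most two outside neighbours. It meets $K$, so $K\subseteq D\cup N(D)$. If there are no other vertices, those of $D$ are universal. Otherwise every other vertex has neighbourhood exactly $N(D)$, and the vertices of $N(D)$ are universal. Both conclusions contradict Lemma 5.3.

By Lemma 4.3, at most one class of ears is a singleton. The easy graph given by Rule 2 therefore contains a prison if $|K|\geqslant4$, and a gem if $|K|=3$. The complements of these two graphs are not in $\mathcal E$. Hence $F=H$, and Rule 2 gives exactly a prison or a gem.

In the first case, $H$ is a $K_4$ with two ears on one edge and one ear on the opposite edge, and $H-U=K_3+2K_1$. In the second case, $H$ is a triangle whose edges carry two, two and one ears, and $H-U$ has seven vertices. Neither graph $H-U$ is in $\mathcal E$. $\square$

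*Proof of Theorem 2.2.* Choose a split partition $(K,I)$ of $H$ with $I$ maximal, so that every vertex of $K$ has a neighbour in $I$. By Lemmas 5.3 and 5.4, $|K|\geqslant2$, $L\subseteq I$ and $U\subseteq K$. Each vertex of $U$ has exactly one non-neighbour.

Suppose that $K\neq U$. Then $|I|\geqslant3$, and every vertex of $H-U$ has at least two non-neighbours in $H-U$. A graph of $\mathcal E$ with this property has at most one edge. Consequently, either $K=U$, or $K=U\cup\{c\}$, where $|I|\geqslant3$ and $c$ has exactly one neighbour in $I$.

First suppose that $c$ exists and has a neighbour $l$ of degree one. If $|U|\geqslant2$, then $H-L=K_{|U|}\vee|I|K_1$ contains a book and is not easy. If $|U|=1$, then $H$ is $K_{1,|I|}$ with one edge subdivided. This graph is deletion-hard by Lemma 4.5 when $|I|\geqslant4$. When $|I|=3$, it is the fork, and Lemma 4.7 applies to its complement.

So every vertex of degree one has its neighbour in $U$. Let $l$ be such a vertex, let $u$ be its neighbour, and let $l'$ be the non-neighbour of $u$. The set $U'=U\setminus\{u\}$ is non-empty, since otherwise $l'$ would be isolated or pendant at $c$. The non-neighbour of every vertex of $U'$ is $l$. The set $N=V(H)\setminus(U\cup\{l,l'\})$ is therefore complete to $U$. It spans at most one edge, and $|N|\geqslant2$ if $c$ exists. There are three cases.

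*Case 1: $|U'|\geqslant2$.* Then $L=\{l\}$. The easy graph $H-l$ has a triangle and a non-edge, so it has at most five vertices. Thus $(|U'|,|N|)$ is $(2,0)$, $(3,0)$ or $(2,1)$. The first pair makes $H$ the kite, which lies in $\mathcal E$. The second gives $H-l=K_5-e$, which is not easy. The third gives $H=B^*$, which is covered by Lemma 4.4.

*Case 2: $|U'|=1$, and $c$ exists and is adjacent to $l'$.* Again $L=\{l\}$ and $H-l$ has at most five vertices. So $|N|=2$ and $H=B^+$, which is covered by Lemma 4.4.

*Case 3: $|U'|=1$, and $l'$ has degree one.* Then $H=B(H[N])$, where $N\neq\emptyset$ and $H-L=K_2\vee H[N]$ is easy. Hence $H[N]$ is $K_1$, $2K_1$, $K_2$ or $K_2+K_1$. The first choice gives the bull, which is self-complementary and is covered by Lemma 4.7. The other three are covered by Lemma 4.4.

Every case contradicts the choice of $H$. $\square$

Taking complements in Theorem 1.1 gives the classification for completion.

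**Corollary 5.5.** *Let $H$ be a graph with at least six vertices. If $H$ has no edge or at most one non-edge, then $H$-free edge-completion has a polynomial kernel. Otherwise it is WK[1]-complete.*

## 6 Conclusion

Assuming $NP\not\subseteq coNP/poly$, we have determined which $H$-free edge-deletion and edge-completion problems have polynomial kernels when $H$ has at least six vertices. The hard cases are all equivalent under reductions that increase the parameter polynomially. A polynomial Turing kernel for one of them would give one for every problem in WK[1].

On five vertices, Theorem 2.2 leaves only the graphs of $\mathcal X$. The prison has a polynomial kernel [2], and we do not settle the other seven: the dart, the gem, the cricket, the kite, $K_1\vee(K_3+K_1)$, $\text{claw}+K_1$ and $\text{diamond}+K_1$. The theorem also says nothing about the claw and its complement. For the dart, the gem and the kite, completion is hard by Lemma 4.7. It would be interesting to know whether deletion has a polynomial kernel for these three graphs, as it does for the prison.
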